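# GAUGE INDEPENDENT CONDENSATE AND THE LARGE-ξ LIMIT OF DYNAMICAL MASS GENERATION IN QUENCHED QED3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how dynamical mass generation in quenched three dimensional Quantum Electrodynamics depends on the covariant gauge parameter $\xi$. (i) With the bare vertex, the coupled gap equations have exactly one nodeless solution for each $\xi\ge0$. Its condensate grows as $\xi^2$ and its Euclidean mass as $\xi$, so the flattening seen numerically for $\xi\le5$ is temporary. (ii) We construct a vertex in closed form which obeys both the Ward-Green-Takahashi identity and the Landau-Khalatnikov-Fradkin transformation exactly in the chirally asymmetric phase. Its gap equation has a unique massive solution for every real $\xi$, and the condensate is exactly independent of $\xi$. (iii) For a gauge covariant propagator, the Euclidean mass falls as $12\pi\langle\bar\psi\psi\rangle/(\alpha\xi)$ at large $\xi$, and is therefore not gauge invariant.

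PACS numbers: 11.10.Kk, 11.15.Tk, 12.20.-m

## I. INTRODUCTION

Gauge symmetry constrains the Green functions of QED in two ways. The Landau-Khalatnikov-Fradkin (LKF) transformations [1] fix their dependence on the gauge, and the Ward-Green-Takahashi identity (WGTI) [2] ties the vertex to the fermion propagator. Truncated Schwinger-Dyson equations (SDE) are readily made to respect the second constraint [3]. The first is harder to impose.

For the chirally symmetric solution, vertices which yield a covariant propagator are known [4]. For massive QED3, the vertex of [5] is covariant to low orders in the coupling. When the mass is dynamical, tuned or improved vertices give approximate gauge independence, in QED3 [6,7] and in reduced QED [8]. Self-consistently computed vertices have recently been tested against the WGTI in the Landau gauge [9]. Jia and Pennington [10] derived the condition which a spectral vertex must meet, and showed that the gauge technique fails it in four dimensions. Exact invariance of the condensate has been obtained by solving the SDE in the Landau gauge and defining the propagator [11] or the vertex [12] elsewhere as its LKF transform. We know of no explicit vertex, given by one formula in all gauges, whose gap equation is exactly covariant in the asymmetric phase.

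Bashir, Huet and Raya [13] suggested that the problem eases far from the Landau gauge. They solved the bare vertex equations numerically for $0\le\xi\le5$. The condensate fell from $2.31$ to $0.75$, in units of $10^{-3}e^4$, along a curve which flattens, and they concluded that gauge dependence fades at large $\xi$.

In this paper we analyse the same equations for all $\xi\ge0$, and prove that both the condensate and the Euclidean mass diverge with $\xi$ (Sec. III). We then construct a vertex which removes the gauge dependence of the condensate altogether, and prove that it generates a mass (Sec. IV). Finally we derive the large-$\xi$ law which covariance imposes on the Euclidean mass (Sec. V). No result relies on numerical computation.

## II. THE FERMION PROPAGATOR

We work in Euclidean space with four-component spinors, zero bare mass and $\alpha=e^2/4\pi$. With $r=|x|$ and $\hat\gamma=\gamma\cdot x/r$, we write

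$$S(p)=\frac{F(p)}{i\gamma\cdot p+\mathcal M(p)}=\frac1{i\gamma\cdot p\,A(p)+B(p)},\qquad S(x)=V(r)\hat\gamma+Y(r).\tag{2.1}$$

The Euclidean mass is defined by $m=\mathcal M(m)$. The condensate, with the sign convention of [13], is $\langle\bar\psi\psi\rangle=4Y(0)$. The photon propagator is

$$\Delta_{\nu\sigma}(x)=\frac1{8\pi r}\Big[(1+\xi)\delta_{\nu\sigma}+(1-\xi)\frac{x_\nu x_\sigma}{r^2}\Big].$$

Let $\Lambda_\nu(x,y;z)$ be the vertex with its fermion legs attached, that is, the Fourier transform of $S(k)\Gamma_\nu(k,p)S(p)$. The SDE reads

$$\gamma\cdot\partial S(x)+e^2\int d^3z\,\Delta_{\nu\sigma}(x-z)\,\gamma_\nu\Lambda_\sigma(x,0;z)=\delta^3(x),\tag{2.2}$$

with symmetric integration about $z=x$. The WGTI and the LKF transformations are

$$\frac{\partial}{\partial z_\nu}\Lambda_\nu(x,y;z)=\big[\delta^3(z-y)-\delta^3(z-x)\big]S(x-y),\tag{2.3}$$

$$S(x;\xi)=e^{-ar}S(x;0),\qquad \Lambda_\nu(\xi)=e^{-a|x-y|}\Lambda_\nu(0),\qquad a=\alpha\xi/2.\tag{2.4}$$

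For the bare vertex, the self-energy is

$$\Sigma(x)=e^2\Delta_{\nu\sigma}(x)\gamma_\nu S(x)\gamma_\sigma=\frac\alpha r\big[(2+\xi)Y-\xi V\hat\gamma\big].\tag{2.5}$$

In momentum space this gives the equations studied in [13],

$$A=1+\alpha\xi\,I_5[A/D],\qquad B=\alpha(2+\xi)\,I_3[B/D],\qquad D=p^2A^2+B^2,\tag{2.6}$$

where

$$I_3f(p)=\frac1{\pi p}\int_0^\infty dk\,kf(k)\ln\Big|\frac{k+p}{k-p}\Big|,$$

$$I_5f(p)=\frac1{\pi p^2}\int_0^\infty dk\,k^2f(k)\Big[\frac{k^2+p^2}{2kp}\ln\Big|\frac{k+p}{k-p}\Big|-1\Big].$$

These are the angular integrals of the convolution kernels $1/(2\pi^2|p-k|^2)$ in $\mathbb R^3$ and $1/(2\pi^3|p-k|^4)$ in $\mathbb R^5$. Thus $I_n$ is the Riesz potential $(-\nabla^2)^{-1/2}$ on radial functions in $n$ dimensions [14].

## III. THE WAVEFUNCTION RENORMALIZATION IN AN ARBITRARY GAUGE

Measuring $p$ and $B$ in units of $g=\alpha(2+\xi)$ turns Eqs. (2.6) into

$$A=1+\eta\,I_5[A/D],\qquad B=I_3[B/D],\qquad \eta=\frac{\xi}{2+\xi}.\tag{3.1}$$

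The limit $\xi\to\infty$ is the point $\eta=1$, where the photon is purely longitudinal. The condensate could level off only if the asymmetric solution disappeared there. We therefore study the closed interval $0\le\eta\le1$.

We call a solution *nodeless* if $A$ and $B$ are positive, bounded and continuous on $[0,\infty)$. This is the branch computed in [6,13]. Fixed point methods have been used before to prove existence for four dimensional ladder equations [15]. Here we also need uniqueness and control of the dependence on $\eta$, for which we adapt the sliding method [16]. Below, $c$ and $C$ denote positive constants.

**A minimum principle.** Let $w=\text{const}+I_nf$ with $|f(k)|\le Ck^{-3/2}$. Suppose that $w$ has a global minimum at a point $p_0$ where $f$ is continuous. Then

$$f(p_0)<0\quad\text{unless $w$ is constant.}\tag{3.2}$$

To see this, let $P_t$ be convolution with the Poisson kernel $c_nt/(t^2+k^2)^{(n+1)/2}$. Since $I_n=\int_0^\infty P_s\,ds$, we have $P_tw-w=-\int_0^tP_sf\,ds$. Divide by $t$ and let $t\to0$. Monotone convergence gives

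$$-f(p_0)=c_n\int d^nk\,\frac{w(k)-w(p_0)}{|k-p_0|^{n+1}},$$

which proves (3.2). It also shows that $f=0$ when $w$ is constant.

**Large momenta.** If $|f|\le C(1+k)^{-s}$ with $1<s<n$, then $|I_nf|\le C'(1+p)^{1-s}$. A nodeless solution has $A\ge1$ and $D\ge c(1+p^2)$, so $A=1+O(1/p)$. The same estimate gives $B=O(p^{-1})$ and then $B=O(p^{-3/2})$. Hence $B/D=O(p^{-7/2})$, and

$$\lim_{p\to\infty}p^2B=\frac1{2\pi^2}\int d^3k\,\frac BD\equiv\pi\,\mathcal C(\eta)>0.\tag{3.3}$$

In the original units, $\langle\bar\psi\psi\rangle=g^2\mathcal C(\eta)$.

**Barriers.** We need three functions which do not depend on $\eta$. The first two are

$$A_+=1+\sqrt{\frac6{5p}},\qquad B_+=\frac1{1+p^2}.$$

The Riesz formula for powers [14] gives

$$I_5[k^{-3/2}]=\frac{\Gamma(1/4)\Gamma(7/4)}{2\Gamma(3/4)\Gamma(9/4)}\,p^{-1/2}=\frac65\,p^{-1/2}.$$

Therefore

$$A_+=1+I_5\big[\sqrt{5/6}\,k^{-3/2}\big],\qquad \sqrt{5/6}\,p^{-3/2}>\frac1{p^2A_+}.\tag{3.4}$$

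A Fourier transformation gives the first of the relations

$$B_+=I_3[2B_+^2],\qquad 2B_+^2>\frac{B_+}{p^2+B_+^2}.\tag{3.5}$$

The second holds because $1-B_++B_+^3\ge1-2/(3\sqrt3)>1/2$.

For the lower barrier, set $k_2=10^{-3}$ and $k_1=e^{-2\pi}k_2$. Let $\varphi(k)=k^{-2}\sin[\tfrac12\ln(k/k_1)]$ on $[k_1,k_2]$, and $\varphi=0$ elsewhere. With $t=\ln(p/k_1)$,

$$p\,I_3\varphi(p)=\int_0^{2\pi}ds\,K(t-s)\sin\frac s2,\qquad K(t)=\frac1\pi\ln\coth\frac{|t|}2.$$

The Fourier transform of $K$ is $\tanh(\pi\nu/2)/\nu$, so the integral over the whole line would equal $2\tanh(\pi/4)\sin(t/2)$. For $0\le t\le2\pi$, each omitted half-line contributes an alternating series with decreasing terms, the first of which is negative. Since $2\tanh(\pi/4)>1.31$, we obtain $I_3\varphi\ge1.31\,p\varphi$.

On $[k_1,k_2]$ we also have $p^2A_+^2=p(\sqrt p+\sqrt{6/5})^2<1.28\,p$. Put $B_-=\epsilon I_3\varphi$, with $\epsilon>0$ so small that $B_-\le B_+$ and $B_-^2\le0.03\,k_1$. Then $B_-\ge c/(1+p^2)$, and for all $p$

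$$\epsilon\varphi\le\frac{B_-}{p^2A_+^2+B_-^2}.\tag{3.6}$$

**Existence.** Given bounded continuous $A$ and $B$, clip them pointwise to the intervals $[1,A_+]$ and $[B_-,B_+]$, and insert the results into the right hand sides of (3.1). Both integrands are bounded by $Ck^{-1/2}(1+k)^{-3/2}$. The resulting map is therefore continuous in the supremum norm. Its image is bounded, equicontinuous and uniformly convergent at infinity. By Schauder's theorem it has a fixed point $(A,B)$.

It remains to show that the clipping is inactive. Clearly $A\ge1$. Each of $A_+-A$, $B_+-B$ and $B-B_-$ has the form $I_nf$ and vanishes at infinity. If one of them were negative somewhere, it would attain a negative minimum at some $p_0$. There the clipped function equals the barrier, so that $f(p_0)\ge0$ by (3.4), (3.5) or (3.6) respectively. This contradicts (3.2). Hence (3.1) has a nodeless solution with

$$1\le A\le A_+,\qquad B_-\le B\le B_+\qquad(0\le\eta\le1).\tag{3.7}$$

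**Comparison of solutions.** Let $(A,B)$ and $(\tilde A,\tilde B)$ be any nodeless solutions, with parameters $\eta\le\tilde\eta$. For $\lambda\ge1$, define

$$A_\lambda(p)=\lambda^{-1/2}A(p/\lambda),\qquad B_\lambda(p)=\lambda^{1/2}B(p/\lambda).$$

This pair solves (3.1) with the constant $1$ replaced by $\lambda^{-1/2}$. Consider the inequalities

$$\tilde A-A_\lambda\ge0,\qquad(1+p^2)(B_\lambda-\tilde B)\ge0\qquad(0\le p\le\infty).\tag{3.8}$$

We show that if they hold for some $\lambda>1$, they are strict. There are three ways in which equality could occur.

1. Suppose $\tilde A=A_\lambda$ at a finite $p_0$. There $\tilde D\le D_\lambda$, so $\tilde\eta\tilde A/\tilde D-\eta A_\lambda/D_\lambda\ge0$. By (3.2), $\tilde A\equiv A_\lambda$. But at infinity their difference is $1-\lambda^{-1/2}>0$.

2. Write $w=B_\lambda-\tilde B=I_3f$, with $f=B_\lambda/D_\lambda-\tilde B/\tilde D$. Suppose $w=0$ at a finite $p_0$. There $D_\lambda\le\tilde D$, so $f(p_0)\ge0$, and again $w\equiv0$.

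3. Suppose $p^2w\to0$ at infinity. The substitution $k\to1/k$ shows that $p^{-2}w(1/p)=I_3[k^{-4}f(1/k)]$. This function has a minimum at the origin, where its source equals $(\lambda-1)\lim p^2\tilde B\ge0$. Once more $w\equiv0$.

If $w\equiv0$, then $f\equiv0$, so $A_\lambda\equiv\tilde A$. This forces $\lambda=1$ and $\eta=\tilde\eta$, and strictness follows. The same argument shows that the second inequality is strict when $\lambda=1$ and $\eta<\tilde\eta$.

By (3.3), the left hand sides of (3.8) are jointly continuous in $\lambda$ and $p\in[0,\infty]$. The inequalities hold for large $\lambda$, because $A_\lambda\le C\lambda^{-1/2}$ and $B_\lambda\ge c\lambda^{1/2}/(1+p^2)$. The set of $\lambda>1$ for which they hold is thus nonempty, closed and open in $(1,\infty)$. They therefore hold for all $\lambda>1$, and by continuity for $\lambda=1$.

Taking $\eta=\tilde\eta$ and exchanging the two solutions proves uniqueness. Comparing a solution with itself gives $\lambda\mathcal M(p/\lambda)>\mathcal M(p)$. Hence $\mathcal M(p)/p$ decreases strictly from $\infty$ to $0$, and there is a unique Euclidean mass $\hat m(\eta)$. Taking $\eta<\tilde\eta$ shows that $\mathcal C$ and $\hat m$ decrease strictly with $\eta$.

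Both functions are also continuous. Indeed, by (3.7) the solutions form a precompact family, and any limit along $\eta_j\to\eta$ is a nodeless solution, hence the unique one. Dominated convergence then applies to (3.3).

We have proved that *for every $\xi\ge0$, Eqs. (2.6) have exactly one nodeless solution, and*

$$\langle\bar\psi\psi\rangle=\alpha^2(2+\xi)^2\,\mathcal C\Big(\frac\xi{2+\xi}\Big),\qquad m=\alpha(2+\xi)\,\hat m\Big(\frac\xi{2+\xi}\Big),\tag{3.9}$$

*where $\mathcal C$ and $\hat m$ are continuous, strictly decreasing and positive on all of $[0,1]$.* This has three consequences.

- As $\xi\to\infty$, we have $\langle\bar\psi\psi\rangle\sim\mathcal C(1)\alpha^2\xi^2$ and $m\sim\hat m(1)\alpha\xi$. The falling condensate of [13] must pass through a minimum and then rise without bound.
- The approximation $F=1$ amounts to setting $\eta=0$ at fixed $g$. The wavefunction renormalization thus lowers both quantities for every $\xi>0$, as observed in [13] for $\xi\le5$. It does so by a bounded factor and leaves the powers of $\xi$ unchanged.
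- The divergence arises because the bare vertex lets a pure gauge photon break chiral symmetry.

## IV. EFFECT OF A GAUGE COVARIANT VERTEX

**The ansatz.** The LKF transformation multiplies $V$ and $Y$ by the same factor, so their ratio is gauge invariant at each distance. We build the vertex from this ratio.

The free propagator of mass $\mu$ is $S_\mu=(\mu-\gamma\cdot\partial)G_\mu$, where $G_\mu=e^{-\mu r}/4\pi r$. Put

$$u=\mu r,\qquad Q=1+u+u^2,\qquad\rho=u^2/Q.$$

Then

$$(1-\mu\partial_\mu)S_\mu(x)=\frac{e^{-u}}{4\pi r^2}\big[Q\hat\gamma+u^2\big].\tag{4.1}$$

This combination, familiar from optimized perturbation theory [17], has no bare mass and a finite condensate. As $u$ runs over $[0,\infty)$, $\rho$ increases from $0$ to $1$. Every propagator with $0\le Y<V$ therefore defines unique functions $\mu(r)\ge0$ and $Z(r)>0$ through

$$\rho(u)=\frac YV,\qquad Z=\frac{4\pi r^2e^uV}{Q}.\tag{4.2}$$

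At each point, $S(x)$ equals $Z(r)$ times (4.1) evaluated at $\mu=\mu(r)$. Our vertex is

$$\boxed{\;\Lambda_\nu(x,y;z)=Z(r)\Big\{(1-\mu\partial_\mu)\big[S_\mu(x-z)\gamma_\nu S_\mu(z-y)\big]\Big\}_{\mu=\mu(r)},\quad r=|x-y|.\;}\tag{4.3}$$

Superposing free vertices is the idea of the gauge technique [18]. Here, however, the mass and the weight are read off from $S$ at the separation of the two fermion fields. Equation (4.3) contains neither $\xi$ nor $\alpha$, and has no adjustable parameter. It has the following properties.

- It obeys the WGTI. The free vertex obeys (2.3) for each $\mu$, that identity is linear, and $Z$ and $\mu$ do not depend on $z$.
- It obeys the LKF transformation. Replacing $S$ by $e^{-ar}S$ leaves $\mu(r)$ unchanged and multiplies $Z$, hence $\Lambda_\nu$, by $e^{-ar}$.
- It transforms like the free vertex under rotations, $C$, $P$ and $T$, since $|x-y|$ is invariant.
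- For the free massless propagator, $\mu=0$ and $Z=1$, so $\Gamma_\nu=\gamma_\nu$.

**The gap equation.** The factors $Z$ and $\mu$ are constant in the integral of Eq. (2.2). That term therefore equals $Z(1-\mu\partial_\mu)(\Sigma_\mu*S_\mu)$, where $\Sigma_\mu$ is (2.5) evaluated on $S_\mu=V_\mu\hat\gamma+Y_\mu$.

The free equations are $V_\mu'+2V_\mu/r+\mu Y_\mu=0$ and $Y_\mu'+\mu V_\mu=0$. They show that the part of $\Sigma_\mu$ proportional to $\xi$ is $a(\gamma\cdot\partial+\mu)(\hat\gamma S_\mu)$. Its convolution with $S_\mu$ is $a\hat\gamma S_\mu$.

The remaining part is $2\alpha Y_\mu/r=2\alpha\mu\int_\mu^\infty dM\,G_M$. Using $G_M*G_\mu=(G_\mu-G_M)/(M^2-\mu^2)$, we find

$$\Sigma_\mu*S_\mu=a\hat\gamma S_\mu+\alpha(\mu-\gamma\cdot\partial)\big[G_\mu h(\mu r)\big],\tag{4.4}$$

where

$$h(u)=2\int_0^\infty ds\,\frac{1-e^{-su}}{s(s+2)}=\int_0^\infty dt\,e^{-t}\ln\Big(1+\frac{2u}t\Big),\qquad h''=2h'-\frac2u.\tag{4.5}$$

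With $\chi=e^{-u}h$, the last term of (4.4) is $\alpha[(\chi-u\chi')\hat\gamma+u\chi]/4\pi r^2$. Acting on it with $1-u\partial_u$, and using $\chi''=\chi-2e^{-u}/u$, gives

$$\frac{\alpha e^{-u}}{4\pi r^2}\big[(u^2h+\omega)\hat\gamma+u^2(h-h')\big],\qquad\omega=(1+u)h-uh'-2u.$$

For $r>0$ and $0<Y<V$, the SDE is thus exactly equivalent to

$$\frac{d\ln Y}{dr}=-a-\alpha\Big(h+\frac\omega{u^2}\Big),\qquad\frac{d\ln(r^2V)}{dr}=-a-\alpha\rho\,(h-h').\tag{4.6}$$

The delta function requires $4\pi r^2V\to1$ as $r\to0$. The gauge parameter cancels in the difference of Eqs. (4.6). For $y=\ln(Y/V)=\ln\rho(u)$ we obtain

$$\frac{dy}{dr}=\frac2r-\alpha\Phi(u),\qquad\Phi=\frac\omega{u^2}+(1-\rho)h+\rho h'.\tag{4.7}$$

Each solution of (4.7) with $y<0$ on $(0,\infty)$ determines one solution of the SDE by quadrature.

**The function $\Phi$.** By (4.5), $uh'$ increases from $0$ to $1$. Moreover $\omega(0)=\omega'(0)=0$ and $\omega''=2(1-uh')$. Hence

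$$1-uh'\le\omega/u^2\le1.\tag{4.8}$$

The inequality $\ln(1+s)\le\sqrt s$ gives $h\le\sqrt{2\pi u}$. Also $(1+u)\sqrt u/Q\le2/3$ and $\rho h'\le u/Q\le1/3$. Therefore

$$\Phi(0)=1,\qquad0<\Phi\le\tfrac43+\tfrac23\sqrt{2\pi}<3.01.\tag{4.9}$$

For large $u$, Eq. (4.5) gives $h=\ln2u+\gamma_E+O(1/u)$, $h'=1/u+O(u^{-2})$ and $h''=O(u^{-2})$. It follows that

$$\Phi\sim\frac{2\ln u}u,\qquad\Phi'\sim-\frac{2\ln u}{u^2}.\tag{4.10}$$

**The massive solution.** We call a solution *massive* if $\mu(r)$ does not tend to zero as $r\to\infty$. This condition is gauge invariant.

Choose $u_1$ such that $\Phi'<0$ for $u\ge u_1$. For $r\ge r_1=2/[\alpha\Phi(u_1)]$, the equation $\alpha r\Phi(u_*)=2$ defines a curve $u_*(r)\ge u_1$ which rises to infinity. On it $dy/dr=0$, so solutions can cross it only downwards as $r$ increases.

Let $y_R$ be the solution which meets this curve at $r=R$. It extends backwards to all of $(0,R]$, because $\Phi$ is bounded and $dy/dr>0$ near $y=0$. It lies above the curve on $[r_1,R)$, so $y_R(r)$ increases with $R$. The limit $y\le0$ as $R\to\infty$ solves (4.7), with $\Phi$ extended continuously by zero at $y=0$. It cannot touch $y=0$, since such a point would be a maximum with slope $2/r$. This solution has $u\ge u_*$, so it is massive by (4.10).

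Now suppose that a solution lies below the curve at some $r_2\ge r_1$. It then stays below the level $u_*(r_2)$, because $dy/dr<0$ on that level for $r>r_2$. Along it $\Phi\ge c>0$, so $u$ and $\mu$ decay exponentially. Such solutions exist, but at large distances they are proportional to the chirally symmetric propagator and are not massive.

Every massive solution therefore has $u\ge u_*$ for $r\ge r_1$, and $y\to0$. If there were two, their difference in $y$ would grow in magnitude, since $\Phi'<0$ in this region. This is impossible because both tend to zero. The massive solution is unique.

**Short distances.** As $\Phi$ is bounded, Eq. (4.7) integrates to

$$\rho=\mu_0^2r^2\exp\Big(-\alpha\int_0^r\Phi\,dr'\Big),\qquad\mu_0=\mu(0)\in(0,\infty).\tag{4.11}$$

Thus $Y(0)=\mu_0^2/4\pi$. Equation (4.7) involves only the variable $\alpha r$, so $\mu_0=\kappa\alpha$ for a pure number $\kappa$.

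Imposing $\rho<1$ at $r=2/(3.01\alpha)$ gives $\kappa<4.1$. For a lower bound, rewrite (4.7) as

$$(2+u)\frac{d\ln\mu}{dr}=(1+2u)\mu-\alpha Q\Phi.$$

By the definition of $\omega$ and (4.8), $Q\Phi>\omega/u^2+uh'+2u\ge1+2u$. If $\mu\le\alpha$ anywhere, $\mu$ would decrease from there on, contradicting $u\ge u_*$. Hence $\mu(r)>\alpha$ for $r>0$, and $\kappa\ge1$.

**Long distances.** Since $u\ge u_*$, we have $\alpha r\Phi\le2$, and $u$ is nondecreasing for $r\ge r_1$. Integrating (4.7) from $r$ to $(1+\delta)r$ gives

$$-y(r)\ge2\ln(1+\delta)-\delta\,\alpha r\,\Phi(u(r)).$$

Letting $r\to\infty$ and then $\delta\to0$ shows that $\alpha r\Phi\to2$. By (4.10) and (4.6),

$$\mu(r)\sim\alpha\ln(\alpha r),\qquad\ln V\sim\ln Y\sim-\alpha r\ln(\alpha r).\tag{4.12}$$

We have proved that *with the vertex (4.3), the SDE has exactly one massive solution for every real $\xi$. These solutions obey the LKF transformation, the function $\mu(r)$ is the same in all gauges, and*

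$$\boxed{\;\langle\bar\psi\psi\rangle=\frac{\kappa^2\alpha^2}\pi\quad\text{for all }\xi,\qquad1\le\kappa<4.1.\;}\tag{4.13}$$

The solution has three further properties.

- *No mass pole.* By (4.12), $S(x)$ decays faster than any exponential, so $S(p)$ is entire in every gauge, including $\xi<0$. Hoshino [19] found a position dependent mass and similar damping from a soft-photon approximation with an infrared cut-off. Here they follow from the gap equation without a cut-off.

- *No kinematic singularities in $\Lambda_\nu$.* Put $s_1=|x-z|$ and $s_2=|z-y|$. Since $\mu>\alpha$ and $s_1+s_2\ge r$, we have $Ze^{-\mu(s_1+s_2)}\le4\pi r^2Ve^{\alpha r}e^{-\alpha(s_1+s_2)}$. With (4.12), this gives $|\Lambda_\nu|\le Ce^{-c(s_1+s_2)}/(s_1s_2)^2$. The Fourier transform of $\Lambda_\nu$ is therefore analytic at all real momenta, including $k^2=p^2$ and $k=p$. The same holds for $\Gamma_\nu$ wherever $S$ is invertible.

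- *The standard ultraviolet tail.* Equation (4.6) gives $Y'(0)=-\tfrac12\alpha(2+\xi)Y(0)$. It also shows that $(rY)'''$ is integrable, with at most a logarithmic singularity at the origin. Integrating by parts, the scalar part of $S(p)$ is $-8\pi Y'(0)/p^4+o(p^{-4})$, while the vector part approaches the free one. Hence $p^2\mathcal M(p)\to\pi\alpha(2+\xi)\langle\bar\psi\psi\rangle$. This is the relation used to extract the condensate in [13], so that procedure also returns (4.13) for every $\xi\ne-2$.

## V. THE EUCLIDEAN MASS

The Euclidean mass of LKF transformed propagators has been found numerically to vary little [11], or not at all within the accuracy reached [20]. This cannot persist for large $\xi$, whatever the vertex.

Write the Landau gauge propagator as $W(r)\hat\gamma/4\pi r^2+Y(r)$. Assume that $W(0)=1$, that $Y$ is continuous with $Y(0)>0$, and that $W'$ and $Y$ are polynomially bounded. The solution of Sec. IV meets these conditions.

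In the gauge $\xi>0$, write $S(p)=\sigma-iv\,\gamma\cdot p/p$. The equation $p=\mathcal M(p)$ is then $v=\sigma$. Put $t=p/a$ and $j_0(s)=\sin s/s$. Fourier transforming (2.4), with one integration by parts for $v$, gives

$$\sigma=\frac{4\pi}{a^3}\int_0^\infty ds\,s^2e^{-s}\,Y(s/a)\,j_0(ts),$$

$$v=\frac1p\int_0^\infty ds\,e^{-s}\Big[W(s/a)-\frac{W'(s/a)}a\Big]\big[1-j_0(ts)\big].$$

We have $0\le1-j_0(ts)\le C(1+s^2)t^2/(1+t^2)$ and $|j_0(ts)|\le\min(1,1/ts)$. Therefore, uniformly in $t$ as $a\to\infty$,

$$v=\frac1p\Big(1-\frac{\arctan t}t\Big)\big[1+O(1/a)\big]\ge\frac{c\,t}{a(1+t^2)},\qquad|\sigma|\le\frac C{a^3(1+t)}.$$

Any root of $v=\sigma$ must have $t=O(a^{-2})$. A root exists, because $\sigma>v=0$ at $p=0$ and $\sigma<v$ at $p=a$. For such small $t$, $v\sim p/3a^2$ and $\sigma\sim8\pi Y(0)/a^3$. Every root thus satisfies

$$m\sim\frac{12\pi\,\langle\bar\psi\psi\rangle}{\alpha\xi}\qquad(\xi\to\infty).\tag{5.1}$$

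Under these assumptions, no truncation can have both an LKF covariant propagator and a gauge independent Euclidean mass.

## VI. CONCLUSIONS

A large gauge parameter does not repair the bare vertex approximation in quenched QED3. Its unique nodeless solution has a condensate growing as $\xi^2$ and a Euclidean mass growing as $\xi$. Covariance requires a constant condensate and a Euclidean mass falling as $1/\xi$. The vertex (4.3) produces exactly this behaviour when the gap equation is solved separately in each gauge. It also supplies a gauge invariant mass scale $\mu_0=(\pi\langle\bar\psi\psi\rangle)^{1/2}$, which is not a pole mass.

The vertex remains an ansatz. It has not been matched to the complete one-loop vertex of [5], so $\kappa$ is a property of this truncation and need not be that of the full quenched theory. We have only bounded $\kappa$, and we have not located the minimum of the bare vertex condensate. Any transverse correction of the form $Z(|x-y|)$ times a functional of $\mu$ preserves both the WGTI and the LKF transformation, so perturbative information can be added in this form without reintroducing gauge dependence.
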